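\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\tens}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Symmetric differentials and holomorphic tensors\\ on Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective surface and $X^{[n]}$ its Hilbert scheme of $n$ points. We compute the sections of every Schur power $S_\lambda\Om^1_{X^{[n]}}$ with at most $k$ rows, of arbitrary length, when $n\ge C(X)k^2$. Together they form a polynomial algebra, generated by the holomorphic $1$-forms and $2$-forms of $X$. For a minimal surface of general type one can take $C(X)=4500K_X^2$, and the linear dependence on $K_X^2$ is optimal. It follows that for large $n$ every symmetric differential on $X^{[n]}$ is a polynomial in $1$-forms, and that $X^{[n]}$ has no negatively twisted jet differential of order at most $\sqrt{n/C(X)}$. In particular the cotangent bundle of $X^{[n]}$ is not big for large $n$, even if that of $X$ is ample.
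\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth connected complex projective surface. Its Hilbert scheme $X^{[n]}$ is a smooth projective variety of dimension $2n$ which resolves the symmetric product $S^nX$ \cite{Fog68}. This paper concerns the following question. \emph{If $X$ has many symmetric differentials, for instance if $\Om^1_X$ is ample, is the cotangent bundle of $X^{[n]}$ big for all $n$? If not, does $X^{[n]}$ at least carry jet differentials vanishing on an ample divisor, of an order independent of $n$?} We show that both answers are negative, for every surface.

The question comes from hyperbolicity. Arapura and Archava \cite{AA03} proved that $\kappa(X^{[n]})=n\kappa(X)$, so being of general type passes from $X$ to $X^{[n]}$. Cadorel, Campana and Rousseau \cite{CCR22} conjectured that pseudo-hyperbolicity also passes to symmetric products, and singled out the case of an ample cotangent bundle as an open problem. They proved algebraic degeneracy of the entire curves in $S^nX$ when $X$ has enough jet differentials of a given order vanishing on a large multiple of an ample divisor. The required multiple grows with $n$, so that for fixed $X$ and fixed order their criterion reaches only finitely many $n$. As far as we know, it was not known whether this restriction could be removed by a better construction of differentials.

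Some covariant tensors on $X^{[n]}$ are well understood. Holomorphic forms on $X$ induce holomorphic forms on $X^{[n]}$, by the construction which Mumford applied to zero-cycles \cite{Mum69}, and the Hodge numbers of $X^{[n]}$ are known \cite{GS93}. Pluricanonical forms are treated in \cite{AA03}. For a K3 surface the Bochner principle gives all holomorphic tensors on $X^{[n]}$ \cite{Bea83}, but for a general surface no such principle is available. Already the algebra of symmetric differentials of $X$ itself, introduced by Sakai \cite{Sak79}, need not be finitely generated, as was shown by Shepherd-Barron (see \cite{GLX26}).

To state our result, let $V=\C^k$ and, for a smooth projective variety $Z$, set
\[
R(Z):=\bigoplus_{m\ge0}H^0\big(Z,S^m(\Om^1_Z\tens V)\big)
=\bigoplus_{l(\lambda)\le k}H^0(Z,S_\lambda\Om^1_Z)\tens S_\lambda V .
\]
Here $S_\lambda$ is the Schur functor of a partition $\lambda$ with $l(\lambda)$ rows. For $k=1$ this is Sakai's algebra.

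\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it There is a constant $C(X)$ such that, for all $k\ge1$ and all $n\ge C(X)k^2$, the natural map
\[
S^\bullet\Big(H^0(X,\Om^1_X)\tens V\ \oplus\ H^0(X,\Om^2_X)\tens\Lambda^2V\Big)\longrightarrow R(X^{[n]})
\]
is an isomorphism. If $X$ is minimal of general type, one can take $C(X)=4500K_X^2$.}

\medskip
The bound on $n$ does not involve the degree $m$ of the tensors. This uniformity is what gives access to asymptotic properties such as bigness. Let $E^{GG}_{k,m}$ denote the Green--Griffiths bundle of jet differentials of order $k$ and weighted degree $m$.

\medskip\noindent
{\bf Theorem \ref{thm:jets}.} {\it Let $n\ge C(X)k^2$, let $Z$ be a smooth projective variety birational to $S^nX$, and let $\cL$ be a line bundle of positive Iitaka dimension on $Z$. Then $H^0(Z,E^{GG}_{k,m}\tens\cL^{-1})=0$ for all $m\geq 0$. In particular $\Om^1_Z$ is not big for $n\ge C(X)$.}

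\medskip
In the other direction, there are minimal surfaces of general type, with $K_X^2$ arbitrarily large, for which $\Om^1_{X^{[n]}}$ is big whenever $n\le K_X^2/128$ (proposition \ref{pps:sharp}). We do not decide the hyperbolicity problem of \cite{CCR22}. Theorem \ref{thm:jets} shows that a solution through negatively twisted jet differentials on $X^{[n]}$ has to use orders tending to infinity with $n$.

We view a tensor on $X^{[n]}$ as a function of $n$ points of $X$, each carrying $k$ tangent vectors, subject to vanishing conditions along the pairwise diagonals. Descriptions of this kind were used for tautological bundles by Danila \cite{Dan07} and, with conditions of higher order, by Scala \cite{Sca15}. For the cotangent bundle the conditions are governed by the group $SL_2$, acting on the relative velocities of two colliding points (section \ref{sec:diag}). The conditions of order zero show that a tensor becomes a polynomial in $1$-forms and $2$-forms when two of the points are kept still (section \ref{sec:alg}). The conditions of higher order show that keeping a point still loses no information (section \ref{sec:forget}). Indeed, a tensor killed by this operation has a leading term which is a tensor on $X$, and this term is forced to vanish too much at the other $n-1$ points.

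\section{The geometric setup}\label{sec:setup}

We fix $k\ge1$ and $V=\C^k$, and write $q=h^0(\Om^1_X)$ and $p_g=h^0(\Om^2_X)$.

\subsection{Tensors as functions}

\begin{notat}
Let $\T$ be the total space of the bundle $\Hom(V,T_X)$. A point of $\T$ is a pair $(x,A)$, where $A=(A^1,\dots,A^k)$ is a $k$-tuple of tangent vectors at $x$. In local coordinates $A$ is a $2\times k$ matrix with columns $A^a$.
\end{notat}

The algebra $R(Z)$ is the algebra of regular functions on the total space of $\Hom(V,T_Z)$. It is a domain. It is also a birational invariant of smooth projective varieties, because covariant tensors pull back and extend across subsets of codimension two.

The complement of the pairwise diagonals in $X^n$ is \'etale over $X^{[n]}$, and the diagonals have codimension two. Pulling back and extending, we identify $F\in R(X^{[n]})$ with a regular function
\[
F(x_1,A_1;\dots;x_n,A_n)
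\]
on $\T^n$, invariant under permutations of the factors.

\begin{notat}
Since $X$ is projective and connected, $F(x_1,0;x_2,A_2;\dots;x_n,A_n)$ does not depend on $x_1$. We denote this function on $\T^{n-1}$ by $\rho F$.
\end{notat}

On the open subset $(X\setminus\{x_1\})^{[n-1]}$ of $X^{[n-1]}$, the tensor $\rho F$ is the pull-back of $F$ by the morphism which adds the point $x_1$. These open subsets cover $X^{[n-1]}$ as $x_1$ varies. Hence we have a homomorphism
\[
\rho:R(X^{[n]})\longrightarrow R(X^{[n-1]}).
\]

\subsection{The tensors induced by holomorphic forms}

Let $W$ be the dual of the vector space $H^0(\Om^1_X)\tens V\oplus H^0(\Om^2_X)\tens\Lambda^2V$. A linear form $\ell$ on $W$ is a family of $1$-forms $\omega_a$ and of $2$-forms $\sigma_{ab}=-\sigma_{ba}$, where $1\le a,b\le k$. Define a morphism $I_n:\T^n\to W$ by
\begin{equation}\label{eq:I}
\ell\circ I_n=\sum_{j=1}^n\Big(\sum_a\omega_a(A_j^a)+\frac12\sum_{a,b}\sigma_{ab}(A_j^a,A_j^b)\Big).
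\end{equation}
A holomorphic form invariant under a finite group extends to any resolution of the quotient \cite{Fre71}. Applying this to the forms $\sum_jp_j^*\omega_a$ and $\sum_jp_j^*\sigma_{ab}$ on $X^n$, we see that the functions \eqref{eq:I} belong to $R(X^{[n]})$. We obtain a $GL(V)$-equivariant homomorphism
\[
I_n^*:\C[W]\longrightarrow R(X^{[n]}),\qquad\text{with}\quad \rho\circ I_n^*=I_{n-1}^* .
\]
This is the natural map of the introduction. For $x\in X^N$ we write $I_{N,x}$ for the restriction of $I_N$ to the fibre of $\T^N$ over $x$, which is a vector space.

\begin{lemma}\label{lem:subm}
Let $N\ge2k(p_g+q)$. There is a Zariski open set $U_N\subseteq X^N$, whose complement has codimension at least two, with the following property. For each $x\in U_N$ there is a point $M$ of the fibre over $x$ such that $I_{N,x}(M)=0$ and $I_{N,x}$ is a submersion at $M$.
\end{lemma}

\begin{proof}
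Choose pairwise disjoint sets of indices $J'_1,J''_1,\dots,J'_k,J''_k$ with $|J'_a|=p_g$ and $|J''_a|=q$. Suppose that, for every $a$, no nonzero $2$-form vanishes at all the $x_j$ with $j\in J'_a$, and no nonzero $1$-form vanishes at all the $x_j$ with $j\in J''_a$. This is a nonempty open condition on $x$.

Choose nonzero vectors $v_j\in T_{x_j}X$ for $j\in J'_a$. The map $\bigoplus_{j\in J''_a}T_{x_j}X\to H^0(\Om^1_X)^*$ is surjective. So we can choose $v_j$ for $j\in J''_a$ in such a way that $\sum_{j\in J'_a\cup J''_a}\omega(v_j)=0$ for every $\omega\in H^0(\Om^1_X)$. For $j\in J'_a\cup J''_a$ let $M_j$ have $a$-th column $v_j$ and all other columns zero. Put $M_j=0$ for the remaining indices. Then $I_{N,x}(M)=0$.

Suppose that the differential of $\ell\circ I_{N,x}$ vanishes at $M$. Differentiating in the $b$-th column of the $j$-th factor, we find
\[
\omega_b(x_j)+\sigma_{ab}(x_j)(v_j,\,\cdot\,)=0\qquad(j\in J'_a\cup J''_a).
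\]
The case $b=a$, $j\in J''_a$ gives $\omega_a=0$ for all $a$. The case $j\in J'_a$ then gives $\sigma_{ab}=0$. Thus $\ell=0$, and $I_{N,x}$ is a submersion at $M$.

Since $N\ge2k(p_g+q)$, we can choose two such systems of sets of indices, disjoint from each other. The corresponding open conditions involve disjoint sets of factors of $X^N$. The locus where both fail therefore has codimension at least two.
\end{proof}

\begin{remark}\label{rmk:inj}
For $x\in U_N$ the map $I_{N,x}$ is dominant. So for $0\ne P\in\C[W]$ the function $I_N^*P$ does not vanish identically on the fibre over $x$. In particular $I_N^*$ is injective.
\end{remark}

\subsection{Multiplicities at general points}

Choose a line bundle $L$ on $X$ with sections $s_0,s_1,s_2$ such that $s_1/s_0$ and $s_2/s_0$ are algebraically independent, and set $G=K_X\tens L^2$. The twisted forms $\tau_i=s_0\,ds_i-s_i\,ds_0\in H^0(\Om^1_X\tens L^2)$, $i=1,2$, are independent at a general point. Hence $\eta\mapsto(\eta\wedge\tau_1,\eta\wedge\tau_2)$ is an injection of sheaves
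\begin{equation}\label{eq:G}
\Om^1_X\longrightarrow G^{\oplus2}.
\end{equation}

\begin{notat}\label{not:B}
We fix a base point free line bundle $B$ whose intersection numbers satisfy $B^2>0$ and $B^2>6\,G\cdot B$. A large multiple of an ample bundle will do. We set
\[
e:=kB^2,\qquad r:=ke=k^2B^2,\qquad C(X):=\max\{B^2,\,2(p_g+q)\}+2 .
\]
\end{notat}

\begin{remark}\label{rmk:const}
Let $X$ be minimal of general type. By Bombieri's theorem \cite{Bom73}, the system $|mK_X|$ is base point free and birational for $m\ge5$. In additive notation we may take $L=5K_X$, $G=11K_X$ and $B=67K_X$. Noether's inequality and $\chi(\cO_X)\ge1$ give $q\le p_g\le K_X^2/2+2$. Therefore $C(X)=4489K_X^2+2\le4500K_X^2$.
\end{remark}

\begin{lemma}\label{lem:mult}
Let $d\ge1$ and let $m_1,\dots,m_r$ be nonnegative integers with $\sum_jm_j\ge de/6$. For general points $x_1,\dots,x_r\in X$, no nonzero section of $(\Om^1_X)^{\tens d}$ vanishes to order at least $m_j$ at $x_j$ for every $j$.
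\end{lemma}

\begin{proof}
The conclusion says that a map from $H^0((\Om^1_X)^{\tens d})$ to a sum of fibres of jet bundles is injective. This is an open condition on the points, so it suffices to check it for one $r$-tuple. By Bertini's theorem two general members of $|kB|$ meet transversally in $r$ distinct points $x_j$. Let $E_j$ be the exceptional curves of the blow-up at these points. The class $kB-\sum_jE_j$ moves in a base point free pencil, so it is nef.

By \eqref{eq:G}, a nonzero section as in the statement gives a nonzero section of $G^d$ with at least the same orders of vanishing. So $dG-\sum_jm_jE_j$ is effective. Intersecting with the nef class, we get
\[
dk\,G\cdot B\ \ge\ \sum_jm_j\ \ge\ dkB^2/6,
\]
which contradicts the choice of $B$.
\end{proof}

\section{Conditions along the pairwise diagonals}\label{sec:diag}

\subsection{Local coordinates}

Let $U\subset X$ be a small coordinate ball, and use the coordinates to identify its tangent spaces with $\C^2$. Fix $(x_j,A_j)$ for $j\ge3$, the points $x_j$ being distinct and outside the closure of $U$. For $x_1,x_2\in U$ put
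\[
c=\frac{x_1+x_2}2,\qquad u=\frac{x_1-x_2}2,\qquad \Sigma=\frac{A_1+A_2}2,\qquad D=\frac{A_1-A_2}2 .
\]
We write $F\in R(X^{[n]})$ as $F(c,\Sigma;u,D)$ and take its Taylor expansion along the diagonal:
\[
F=\sum_{\nu\ge0}F^{(\nu)}(c,\Sigma;u,D),
\]
where $F^{(\nu)}$ is homogeneous of degree $\nu$ in $u$. The terms are polynomials in $(\Sigma,D)$, of degree bounded independently of $\nu$.

Near the subschemes in question $X^{[n]}$ is locally isomorphic to $U^{[2]}\times X^{n-2}$, and $U^{[2]}$ is the quotient by the involution of the blow-up of $U^2$ along the diagonal. If $u=(v,vy)$, then $(c,w,y)$, with $w=v^2$, are local coordinates on $U^{[2]}$. Let $\alpha,\beta$ be the two rows of $D$. The values of $dw$ and $dy$ on our $k$ tangent vectors are
\begin{equation}\label{eq:coord}
\dot w=2v\alpha,\qquad \dot y=(\beta-y\alpha)/v .
\end{equation}

\subsection{The action of $SL_2$}

\begin{notat}
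Let $\cP$ be the algebra of polynomials in the matrix $D$. The group $SL_2$ acts on it through left multiplication on $D$. Let $\cP_{\le l}$ be the sum of the irreducible subrepresentations of highest weight at most $l$, that is, of dimension at most $l+1$.
\end{notat}

The representation of highest weight $l$ is the space of binary forms of degree $l$, and its matrix coefficients have degree $l$. So for $P\in\cP_{\le l}$ and $g\in SL_2$, the value $P(gD)$ is given by a polynomial of degree at most $l$ in the entries of $g$.

\begin{pps}\label{pps:spin}
For every $F\in R(X^{[n]})$ and all $\nu,c,\Sigma,u$, the polynomial $F^{(\nu)}(c,\Sigma;u,\,\cdot\,)$ belongs to $\cP_{\le3\nu}$.
\end{pps}

\begin{proof}
We fix $c$ and $\Sigma$ and omit them from the notation. Let $e_1=(1,0)$. By \eqref{eq:coord} at $y=0$, the point with $u=ve_1$ and with rows $(v^{-1}\alpha,v\beta)$ has coordinates $w=v^2$, $\dot w=2\alpha$, $\dot y=\beta$. As $F$ is regular on $X^{[n]}$, its value at this point is holomorphic at $v=0$.

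The part of bidegree $(i,j)$ in $(\alpha,\beta)$ of $F^{(\nu)}(e_1,\,\cdot\,)$ enters this value with the factor $v^{\nu-i+j}$. For fixed $(i,j)$, different $\nu$ give different powers of $v$. So this part is zero unless $i-j\le\nu$. The same argument applies after any linear change of coordinates. Therefore, for each $g\in SL_2$, the polynomial $D\mapsto F^{(\nu)}(ge_1,gD)$ involves only weights $i-j\le\nu$ for the diagonal torus.

Let $\pi$ be an $SL_2$-equivariant linear map from $\cP$ to the space of forms of degree $l$ in a vector $\xi=(\xi_1,\xi_2)$, where $l>3\nu$. We have to show that
\[
p(u,\xi):=\pi\big(F^{(\nu)}(u,\,\cdot\,)\big)(\xi)
\]
is zero. This is a polynomial of bidegree $(\nu,l)$. By equivariance, $p(ge_1,g\xi)$ involves only monomials $\xi_1^{l-j}\xi_2^j$ with $l-2j\le\nu$. It is thus divisible by $\xi_2^h$, where $h=\lceil(l-\nu)/2\rceil$. Now $\xi_2=\det(ge_1,g\xi)$. Hence $p(u,\,\cdot\,)$ is divisible by $\det(u,\,\cdot\,)^h$ for every $u\ne0$. Since $\det(u,\xi)$ is irreducible, $\det(u,\xi)^h$ divides $p$. But $h>\nu$, and $p$ has degree $\nu$ in $u$. So $p=0$.
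\end{proof}

\begin{remark}
For $k=1$ the proposition is a statement about symmetric differentials at a node, whose extension to the resolution is studied in \cite{BDO06,BTV22}.
\end{remark}

We will use proposition \ref{pps:spin} through two corollaries. We write $\partial_{A_i}F[\delta]$ for the derivative of $F$ in the variable $A_i$, in the direction $\delta\in\Hom(V,T_{x_i}X)$. By symmetry, both corollaries apply to any pair of factors of $\T^n$.

\begin{crl}\label{crl:zero}
Let $F\in R(X^{[n]})$. At every point of $\T^n$ with $x_1=x_2=x$, and for every traceless endomorphism $\theta$ of $T_xX$,
\[
(\partial_{A_1}-\partial_{A_2})F\,[\theta(A_1-A_2)]=0 .
\]
\end{crl}

\begin{proof}
For $\nu=0$ the proposition says that $F(c,\Sigma;0,D)$ is $SL_2$-invariant in $D$. Differentiating, we get the identity when $x,x_3,\dots,x_n$ are distinct. The general case follows by continuity.
\end{proof}

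\begin{crl}\label{crl:higher}
Let $F\in R(X^{[n]})$ and let
\[
g(s,t)=\begin{pmatrix}1+st&s\\ t&1\end{pmatrix}\in SL_2 .
\]
The part of degree $l$ in $(s,t)$ of $F(c,\Sigma;u,g(s,t)D)$ vanishes to order at least $l/6$ along $u=0$.
\end{crl}

\begin{proof}
The entries of $g(s,t)$ have degree at most $2$. So $F^{(\nu)}(c,\Sigma;u,g(s,t)D)$ has degree at most $6\nu$ in $(s,t)$, and only the terms with $\nu\ge l/6$ contribute.
\end{proof}

\section{Forgetting a point}\label{sec:forget}

The next proposition is the step which makes our bounds independent of the degree.

\begin{pps}\label{pps:inj}
If $n-1\ge r$, the homomorphism $\rho:R(X^{[n]})\to R(X^{[n-1]})$ is injective.
\end{pps}

\begin{proof}
Suppose that $F\ne0$ and $\rho F=0$. Decompose $F=F_d+F_{d+1}+\cdots$ according to the degree in $A_1$, with $F_d\ne0$. Then $d\ge1$.

Choose general distinct points $x_2,\dots,x_n$ such that $F_d$ does not vanish identically over $X\times\{(x_2,\dots,x_n)\}$. We also require that $x_2,\dots,x_{r+1}$ satisfy the conclusion of lemma \ref{lem:mult} for this $d$ and for the finitely many admissible systems of multiplicities bounded by $d$. For $M=(M_2,\dots,M_n)$, with $M_j\in\Hom(V,T_{x_j}X)$, put
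\[
f_M(x,A):=F_d(x,A;x_2,M_2;\dots;x_n,M_n).
\]
This is an element of the finite-dimensional space $H:=H^0(X,S^d(\Om^1_X\tens V))$, and it is nonzero for general $M$.

\smallskip
{\it Step 1: linear conditions on $f_M$.} Fix a small coordinate ball around each $x_j$, and set $\theta(s,t)=\left(\begin{smallmatrix}0&s\\ t&0\end{smallmatrix}\right)$. Consider the following condition on $f\in H$.
\begin{itemize}
\item[$(*)_M$] For all $j\ge2$ and $l\ge0$, the part of degree $l$ in $(s,t)$ of $f(x,A+\theta(s,t)M_j)$ vanishes to order at least $l/6$ at $x=x_j$, identically in $A$.
\end{itemize}
We claim that $f_M$ satisfies $(*)_M$. Apply corollary \ref{crl:higher} to the factors $1$ and $j$, with $\Sigma=M_j/2$ and $D=A-M_j/2$. The corresponding tangent vectors are
\[
A_1=\Sigma+g(s,t)D=g(s,t)A-\tfrac12\big(g(s,t)-1\big)M_j,\qquad A_j=M_j-A_1 .
\]
Modulo terms of degree at least two in $(A,s,t)$, we have $A_1=A-\frac12\theta(s,t)M_j$. Since $F$ has no term of degree less than $d$ in $A_1$, the part of total degree $d$ in $(A,s,t)$ of $F$, after this substitution, is
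\[
f_M\big(x,\,A-\tfrac12\theta(s,t)M_j\big).
\]
With $x_j$ fixed we have $u=(x-x_j)/2$. The claim now follows from the corollary, after rescaling $s$ and $t$.

\smallskip
{\it Step 2: specialization.} Condition $(*)_M$ is a finite system of linear equations on $H$, whose coefficients are polynomials in $M$. The set of those $M$ for which it has a nonzero solution is therefore Zariski closed. By step 1 this set is dense. So $(*)_M$ has a nonzero solution for \emph{every} $M$.

Divide $\{2,\dots,r+1\}$ into $k$ sets $J_1,\dots,J_k$ with $e$ elements each. For $j\in J_a$ let $M_j$ have $a$-th column $(1,1)$ and all other columns zero. Put $M_j=0$ for $j>r+1$. Let $f\ne0$ be a solution of $(*)_M$. Decompose $f$ according to its degrees in the columns of $A$, and let $f'$ be a nonzero component, of multidegree $(d_1,\dots,d_k)$ with $\sum_ad_a=d$. It is a section of the subbundle $\bigotimes_aS^{d_a}\Om^1_X$ of $(\Om^1_X)^{\tens d}$.

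For $j\in J_a$, the matrix $\theta(s,t)M_j$ has $a$-th column $(s,t)$ and all other columns zero. Setting $A^a=0$ in $(*)_M$, we see that $f'$ vanishes at $x_j$ to order at least $\lceil d_a/6\rceil$. The sum of these bounds over $j=2,\dots,r+1$ is at least $\sum_aed_a/6=de/6$. This contradicts lemma \ref{lem:mult}.
\end{proof}

\section{The algebra of tensors}\label{sec:alg}

In this section $F\in R(X^{[n]})$, $N=n-2$ and $F_0=\rho^2F$. We write a point of $\T^N$ as $z=(x_j,M_j)_{1\le j\le N}$.

\subsection{The vertical differential}

\begin{lemma}\label{lem:vert}
Suppose that $N\ge r$. For general $z\in\T^N$ there is a linear form $\ell$ on $W$ such that $F_0$ and $\ell\circ I_N$ have the same differential at $z$ along the fibre of $\T^N\to X^N$.
\end{lemma}

\begin{proof}
Expand $F(x,A;x',A';z)$ in the variables $A$ and $A'$. For $A'=0$ the result does not depend on $x'$, and we write
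\[
F(x,A;x',0;z)=F_0(z)+\varphi(A)+\psi(A,A)+O(A^3),
\]
with $\varphi$ linear and $\psi$ symmetric bilinear. Let $\chi(A,A')$ be the term of bidegree $(1,1)$ of $F(x,A;x',A';z)$. These coefficients depend on $z$ and on the base points of their arguments. By the symmetry of $F$, the restriction of $\chi$ to $x=x'$ is a symmetric bilinear form. Thus for each $z$ we have global sections
\[
\varphi\in H^0(X,\Om^1_X\tens V),\qquad \gamma:=\chi|_{x=x'}-2\psi\in H^0\big(X,S^2(\Om^1_X\tens V)\big).
\]

\smallskip
{\it Step 1: the identity at $x_j$.} Take $x=x'=x_j$, and let $\theta$ be a traceless endomorphism of $T_{x_j}X$. Apply corollary \ref{crl:zero} to the factors $(x',A')$ and $(x_j,M_j)$, set $A'=0$, and take the terms linear in $A$. This gives
\[
\chi(A,\theta M_j)=\partial_{M_j}\big(\varphi(A)\big)[\theta M_j].
\]
Next apply the corollary to the factors $(x,A)$ and $(x_j,M_j)$, again with $A'=0$. The terms linear in $A$ give
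\[
\varphi(\theta A)-2\psi(A,\theta M_j)-\partial_{M_j}F_0[\theta A]+\partial_{M_j}\big(\varphi(A)\big)[\theta M_j]=0 .
\]
Combining the two identities, we obtain
\begin{equation}\label{eq:key}
\partial_{M_j}F_0[\theta A]=\varphi(\theta A)+\gamma(A,\theta M_j)\qquad\text{for all }A\in\Hom(V,T_{x_j}X).
\end{equation}
Decompose
\[
\gamma(A,A')=\sum_{a,b}Q_{ab}(A^a,A'^b)+\sum_{a,b}\sigma_{ab}(A^a,A'^b),
\]
where $Q_{ab}=Q_{ba}\in H^0(S^2\Om^1_X)$ and $\sigma_{ab}=-\sigma_{ba}\in H^0(\Om^2_X)$. Since $\theta$ is traceless, $\sigma_{ab}(\xi,\theta\xi')=-\sigma_{ab}(\theta\xi,\xi')$. So \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\partial_{M_j}F_0[\theta A]-\varphi(\theta A)+\sum_{a,b}\sigma_{ab}(\theta A^a,M_j^b)=\sum_{a,b}Q_{ab}(A^a,\theta M_j^b).
\end{equation}

\smallskip
{\it Step 2: the $Q_{ab}$ vanish for general $z$.} Let $\xi\in T_{x_j}X$ and let $\det$ be an area form on this space. Take for $\theta$ the nilpotent endomorphism $\xi'\mapsto\det(\xi,\xi')\xi$. Take for $A$ the matrix whose $a$-th column is $\xi$ and whose other columns are zero. Then $\theta A=0$, and \eqref{eq:key2} gives
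\begin{equation}\label{eq:Q}
\sum_bQ_{ab}(\xi,\xi)\,\det(\xi,M_j^b)=0\qquad\text{for all $a$, all $j$ and all }\xi\in T_{x_j}X .
\end{equation}
Regard \eqref{eq:Q} as a system of linear equations in the unknowns $Q_{ab}\in H^0(S^2\Om^1_X)$, depending algebraically on $z$. The set of those $z$ for which it has only the zero solution is Zariski open. We show that it is nonempty.

Choose the points $x_j$ general, and choose disjoint sets $J_1,\dots,J_k$ of $e$ indices each. For $j\in J_b$ let $M_j$ have a nonzero $b$-th column and all other columns zero. Then \eqref{eq:Q} forces $Q_{ab}$ to vanish at the $e$ points $x_j$, $j\in J_b$. Lemma \ref{lem:mult} with $d=2$ gives $Q_{ab}=0$.

\smallskip
{\it Step 3: conclusion.} For general $z$ the right hand side of \eqref{eq:key2} is zero. Taking $\theta$ traceless and invertible, we get
\[
\partial_{M_j}F_0[\delta]=\varphi(\delta)-\sum_{a,b}\sigma_{ab}(\delta^a,M_j^b)\qquad\text{for all $j$ and all }\delta\in\Hom(V,T_{x_j}X).
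\]
The global forms $\varphi=(\varphi_a)$ and $\sigma_{ab}$ do not depend on $j$. By \eqref{eq:I}, the linear form $\ell=(\varphi_a,-\sigma_{ab})$ has the required property.
\end{proof}

\subsection{The main theorem}

\begin{pps}\label{pps:poly}
If $N\ge r$ and $N\ge2k(p_g+q)$, then $F_0=I_N^*P$ for some $P\in\C[W]$.
\end{pps}

\begin{proof}
We may assume that $F$ is homogeneous of degree $m$ in the tangent vectors. Give weight $1$ to the coordinates on $W$ coming from $1$-forms and weight $2$ to those coming from $2$-forms. Let $\C[W]_m$ be the finite-dimensional space of weighted homogeneous polynomials of degree $m$.

Let $x\in U_N$ and let $M$ be as in lemma \ref{lem:subm}. The map $(\mathrm{pr},I_N):\T^N\to X^N\times W$ is a submersion near $(x,M)$. By lemma \ref{lem:vert} and by continuity, the differential of $F_0$ vanishes on the tangent spaces to its fibres near that point. So locally
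\[
F_0=P\circ(\mathrm{pr},I_N),
\]
where $P$ is a germ of holomorphic function at $(x,0)\in X^N\times W$.

The map $(\mathrm{pr},I_N)$ carries the Euler vector field of the vector bundle $\T^N$ to the weighted Euler vector field of $W$. Hence $P$ satisfies Euler's equation of degree $m$, and its Taylor series in the variable of $W$ contains only terms of weight $m$. In other words, $P$ is a holomorphic map $x'\mapsto P_{x'}$ from a neighbourhood of $x$ to $\C[W]_m$. The identity $F_0=P_{x'}\circ I_{N,x'}$ holds on an open subset of the fibre over $x'$. Both sides are polynomials, so it holds on the whole fibre.

By remark \ref{rmk:inj}, this identity determines $P_{x'}$. The local maps therefore glue to a holomorphic map $U_N\to\C[W]_m$. It extends to $X^N$, because the complement of $U_N$ has codimension at least two, and so it is constant.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C(X)$ be as in notation \ref{not:B}. For all $k\ge1$ and $n\ge C(X)k^2$, the map
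\[
I_n^*:S^\bullet\Big(H^0(X,\Om^1_X)\tens V\ \oplus\ H^0(X,\Om^2_X)\tens\Lambda^2V\Big)\longrightarrow R(X^{[n]})
\]
is an isomorphism. If $X$ is minimal of general type, this holds for $n\ge4500\,k^2K_X^2$.
\end{theorem}

\begin{proof}
The hypothesis gives $n-2\ge r$ and $n-2\ge2k(p_g+q)$. Injectivity is remark \ref{rmk:inj}. Let $F\in R(X^{[n]})$. By proposition \ref{pps:poly} there is $P\in\C[W]$ with $\rho^2F=I_{n-2}^*P$, that is, $\rho^2(F-I_n^*P)=0$. Proposition \ref{pps:inj}, applied to $n-1$ and to $n$, gives $F=I_n^*P$. The last assertion follows from remark \ref{rmk:const}.
\end{proof}

\section{Geometric consequences}\label{sec:cons}

\subsection{Schur powers and symmetric differentials}

Taking isotypic components for $GL(V)$ in theorem \ref{thm:main}, we obtain the following.

\begin{crl}\label{crl:schur}
Let $\lambda$ be a nonempty partition with at most $k$ rows and let $n\ge C(X)k^2$. Then
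\[
H^0(X^{[n]},S_\lambda\Om^1_{X^{[n]}})\simeq\Hom_{GL(V)}\big(S_\lambda V,\,\C[W]\big).
\]
The dimension of this space depends only on $\lambda$, $q$ and $p_g$, and it is zero if $p_g=q=0$. For $n\ge C(X)$ and every $m\ge0$,
\[
H^0(X^{[n]},S^m\Om^1_{X^{[n]}})\simeq S^mH^0(X,\Om^1_X).
\]
\end{crl}

\begin{example}
A fake projective plane $X$ is a compact ball quotient with $K_X^2=9$ and $p_g=q=0$. Its cotangent bundle is ample. For $n\ge40500$ the variety of general type $X^{[n]}$ has no nonzero symmetric differential of positive degree.
\end{example}

\subsection{Jet differentials}

The bundle $E^{GG}_{k,m}$ on a smooth variety $Z$ has a filtration whose graded pieces are
\begin{equation}\label{eq:GG}
S^{l_1}\Om^1_Z\tens\cdots\tens S^{l_k}\Om^1_Z,\qquad l_1+2l_2+\dots+kl_k=m
\end{equation}
(see \cite{GG80}). In particular $E^{GG}_{1,m}=S^m\Om^1_Z$. A vector bundle $E$ is called big if $\cO(1)$ is big on the projective bundle of its rank one quotients. Equivalently, $S^mE\tens\cL^{-1}$ has a nonzero section for some $m\ge1$ and some big line bundle $\cL$.

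\begin{theorem}\label{thm:jets}
Let $n\ge C(X)k^2$, let $Z$ be a smooth projective variety birational to $S^nX$, and let $\cL$ be a line bundle of positive Iitaka dimension on $Z$. Then
\[
H^0(Z,E^{GG}_{k,m}\tens\cL^{-1})=0\qquad\text{for all }m\ge0 .
\]
In particular $\Om^1_Z$ is not big for $n\ge C(X)$.
\end{theorem}

\begin{proof}
Each bundle \eqref{eq:GG} is a direct summand of some $S^l(\Om^1_Z\tens V)$. So it suffices to show that $S^l(\Om^1_Z\tens V)\tens\cL^{-1}$ has no nonzero section. Suppose that $F$ is one.

Choose a point $\zeta$ in an open set common to $Z$ and $X^{[n]}$, corresponding to an $n$-tuple of distinct points which lies in $U_n$. Some power $\cL^i$ has two independent sections, hence a nonzero section $\tau$ vanishing at $\zeta$. Then $\tau F^i$ is a nonzero element of $R(Z)=R(X^{[n]})$ which vanishes identically on the fibre over $\zeta$. By theorem \ref{thm:main} it has the form $I_n^*P$ with $P\ne0$. This contradicts remark \ref{rmk:inj}.
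\end{proof}

\begin{remark}
Let $X$ be minimal of general type. Then $X^{[n]}$ is of general type, so by Demailly's theorem \cite{Dem11} it carries nonzero jet differentials of some order vanishing on an ample divisor. By theorem \ref{thm:jets}, the least such order exceeds $\sqrt{n/(4500K_X^2)}$.
\end{remark}

\subsection{The size of the threshold}

\begin{pps}\label{pps:sharp}
Let $\Gamma$ be a hyperelliptic curve of genus $4i+2$, $i\geq 1$, and let $X=\Gamma\times\Gamma$. Then $\Om^1_{X^{[n]}}$ is big for $1\le n\le(i+1)^2$. In particular it is big for $1\le n\le K_X^2/128$.
\end{pps}

\begin{proof}
Let $h$ be the hyperelliptic line bundle of degree $2$ on $\Gamma$, and let $H=h\boxtimes h$. Then $K_X=H^{4i+1}$, so $K_X^2=8(4i+1)^2<128(i+1)^2$, and $h^0(X,H^i)=(i+1)^2$. The bundle $K_X=K_\Gamma\boxtimes K_\Gamma$ is a direct summand of $S^2\Om^1_X$. This gives a nonzero section $f$ of $S^2\Om^1_X\tens H^{-4i-1}$.

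Take $k=1$, choose linearly independent sections $s_1,\dots,s_n$ of $H^i$, and put
\[
F=\det\big(s_a(x_b)\big)^4\ \prod_{j=1}^nf(x_j,A_j).
\]
This is a nonzero section of $S^{2n}\Om^1_{X^n}\tens(H^{-1})^{\boxtimes n}$, invariant under permutations. Let $\cL$ be the pull-back to $X^{[n]}$ of the descent of $H^{\boxtimes n}$ to $S^nX$. It is big. We claim that $F$ is regular on $X^{[n]}$ as a section of $S^{2n}\Om^1_{X^{[n]}}\tens\cL^{-1}$, which proves the proposition.

It is enough to check the claim at a general point of the exceptional divisor. We use the coordinates of section \ref{sec:diag} and a local frame of $H$. The function $F$ has degree at most $4$ in $D$ and vanishes to order at least $4$ along $u=0$. By \eqref{eq:coord},
\[
\alpha=\frac{\dot w}{2v},\qquad \beta=\frac{y\dot w}{2v}+v\dot y .
\]
So $F$ is holomorphic in $(v,y,\dot w,\dot y)$ and in the remaining variables. By symmetry it is even in $v$. It is therefore holomorphic in $w=v^2$, as claimed.
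\end{proof}

\begin{remark}
Proposition \ref{pps:sharp} shows that the linear dependence on $K_X^2$ in theorems \ref{thm:main} and \ref{thm:jets} cannot be improved. The bound in theorem \ref{thm:main} must also grow with $k$. Indeed, injectivity of $I_n^*$ requires $p_g\binom k2\le\dim\T^n=2n(k+1)$, so $n$ has to be at least linear in $k$ when $p_g>0$. We do not know whether $k^2$ can be replaced by $k$.
\end{remark}

\end{document}
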